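\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{tikz}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ip}[thm]{Inverse Problem}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Trivial monodromy for the Sturm-Liouville equation on non-convex curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

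\vspace{0.5cm}

{\bf Abstract.} By Ishkin's criterion, if all solutions of the Sturm-Liouville equation on a closed convex curve are single-valued for every value of the spectral parameter, then the potential continues meromorphically inside the curve. We show that this is false for general Jordan curves, even if the curve and the potential are analytic. We also prove that the criterion holds for domains that are convex in only one direction, and that this condition is sharp in terms of the tangent angle. As an application, we construct potentials on a simple arc whose spectral data are those of the zero potential.

\vspace{1cm}

\section{Introduction}

This paper is concerned with the equation
\begin{equation} \label{eqv}
    -y''(z) + q(z) y(z) = \la y(z), \quad z \in \Gamma.
\end{equation}
Here $\Gamma \subset \mathbb C$ is a rectifiable Jordan curve with the interior $D$, the potential $q \in L_1(\Gamma)$ is complex-valued, and the derivatives with respect to $z$ are taken along the curve. The potential is called {\it monodromy-free} if, for every $\la \in \mathbb C$, the Cauchy data $(y, y')$ of every solution return to their initial values after a circuit of $\Gamma$.

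The local situation was described by Duistermaat and Gr\"unbaum \cite[Proposition~3.3]{DG86}. If $Q$ has a pole at $z_0$, then all solutions of $-y'' + Qy = \la y$ are meromorphic at $z_0$ for all $\la$ if and only if
\begin{equation} \label{DG}
    Q(z) = \frac{m(m+1)}{(z - z_0)^2} + \sum_{j = 0}^{\infty} c_j (z - z_0)^j, \quad m \in \mathbb N, \quad c_1 = c_3 = \dots = c_{2m-1} = 0.
\end{equation}
Such potentials appear in the bispectral problem, in the theory of Darboux transformations and in finite-gap integration (see \cite{DG86, Obl99, GW96}).

The global problem was studied by Ishkin, first for potentials holomorphic near the curve \cite{Ish08} and then for summable ones \cite{Ish13}. He proved that, if $\Gamma$ is piecewise smooth and $D$ is {\it convex}, then the monodromy-free potentials are exactly the boundary functions of meromorphic functions in $D$ with finitely many poles, all of the form~\eqref{DG}. Related results are his conditions for localization of the spectrum of Sturm-Liouville operators on curves \cite{Ish05, Ish17}. Such operators arise from equations with complex weights by the Liouville transformation. On curves of general shape, Golubkov \cite{Gol18, Gol21} studied inverse problems for piecewise entire potentials. In \cite{Gol22}, he investigated singular points, including branch points, at which a power of the monodromy matrix equals $\pm I$. To the best of our knowledge, the following question has remained open.

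\begin{prob} \label{prob:main}
Does the trivial monodromy criterion hold without convexity? That is, does every monodromy-free potential on a Jordan curve continue meromorphically into its interior?
\end{prob}

Linearization suggests a positive answer. To the first order in $q$, triviality of the monodromy means that $\int_{\Gamma} q(z) e^{2ikz} \, dz = 0$ for all $k$. By Smirnov's theorem, this implies that $q$ continues holomorphically into $D$, whatever the shape of $\Gamma$.

We show that the answer is nevertheless negative. Moreover, on a suitable Jordan curve, a monodromy-free potential can be prescribed arbitrarily on a segment, so it need not have any analyticity there. On the other hand, we prove the criterion for domains enclosed between two graphs. Together these results give an exact threshold. Consider the curves formed by two arcs whose tangents deviate from a fixed direction by less than $\nu$. The criterion holds for all of them if and only if $\nu \le \pi/2$.

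The counterexamples come from an equation with four turning points. We find a self-intersecting loop that the Liouville transformation turns into a simple closed curve. For this we use the classical construction of quadratic differentials by gluing half-planes (see \cite{Str84}). In the positive part, we regard the transfer matrix between the ends of a horizontal chord as scattering data on this chord. We then prove that the solution of the corresponding Marchenko equation \cite{Mar86} depends meromorphically on the point of $D$. The use of the Fredholm determinant of that equation goes back to Dyson \cite{Dys76}, and our equation~\eqref{evolR} is a complex analog of Simon's equation for the $A$-amplitude \cite{Sim99}.

Section~2 contains the statements of the main results, and Section~3 contains their proofs. Section~4 deals with the inverse spectral problem on an arc. An estimate for the transfer matrix is proved in the Appendix.

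\section{Main results}

A solution of~\eqref{eqv} on an arc is a function $y$ such that $y$ and $y'$ are absolutely continuous and the equation holds a.e. The {\it transfer matrix} of an oriented arc maps the vector $(y, y')^T$ at its initial point to this vector at its end point.

Denote by $E_1(D)$ the Smirnov class. It consists of the holomorphic functions $f$ such that $(f \circ \phi) \phi'$ belongs to the Hardy class $H^1$, where $\phi$ maps the unit disc conformally onto $D$. We consider two conditions on the potential and one on the curve.

\medskip

\textsc{(Monodromy)} The potential $q$ is monodromy-free on $\Gamma$.

\smallskip

\textsc{(Extension)} There is a meromorphic function $Q$ in $D$ whose nontangential limits equal $q$ a.e. on $\Gamma$. It has finitely many poles, each of the form~\eqref{DG}, and $Q$ minus the sum of its principal parts belongs to $E_1(D)$.

\smallskip

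\textsc{(Graph)} After a change of variable $z \mapsto c_1 z + c_2$, we have
$$
D = \{ x + it \colon 0 < t < 1, \ f_1(t) < x < f_2(t) \},
$$
where $f_1$, $f_2$ are absolutely continuous on $[0,1]$, $f_1 < f_2$ on $(0,1)$, and $f_1 = f_2$ at $t = 0, 1$.

\medskip

Every bounded convex domain satisfies \textsc{(Graph)}. It suffices to rotate the domain so that its boundary contains no horizontal segments.

For $\nu > 0$, let $\mathcal G(\nu)$ be the class of Jordan curves formed by two regular $C^1$-arcs, both going from a point $A$ to a point $B$, with the following property. On each arc, a continuous branch of the angle between the tangent and the upward vertical direction lies in $(-\nu, \nu)$ at all interior points.

The first theorem solves Problem~\ref{prob:main}.

\begin{thm} \label{thm:an}
For every $\nu > \pi/2$, there exist an analytic Jordan curve $\Gamma \in \mathcal G(\nu)$ and a function $q$, holomorphic in a neighborhood of $\Gamma$, such that \textsc{(Monodromy)} holds, but no meromorphic function in $D$ has the nontangential limits $q$ a.e. on $\Gamma$.
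\end{thm}

The second theorem shows that the criterion cannot be repaired by admitting branch points or other singularities inside $D$.

\begin{thm} \label{thm:arb}
For every $\nu > \pi/2$, there exist a $C^{\infty}$-smooth Jordan curve $\Gamma \in \mathcal G(\nu)$ and a closed straight segment $\sigma \subset \Gamma$ such that every $q_0 \in L_1(\sigma)$ is the restriction of a monodromy-free potential $q \in L_1(\Gamma)$. If $q_0 \in C^{\infty}(\sigma)$, one can take $q \in C^{\infty}(\Gamma)$.
\end{thm}

The third theorem extends Ishkin's criterion to a class of non-convex curves. Its proof does not use the convex case.

\begin{thm} \label{thm:crit}
Let $\Gamma$ satisfy \textsc{(Graph)}, and let $q \in L_1(\Gamma)$. Then \textsc{(Monodromy)} is equivalent to \textsc{(Extension)}.
\end{thm}

If $\Gamma \in \mathcal G(\nu)$ and $\nu \le \pi/2$, then both arcs are graphs over the imaginary axis. The corresponding functions are continuous, have bounded variation, and are of class $C^1$ inside the interval. Hence they are absolutely continuous, and \textsc{(Graph)} holds. Theorems~\ref{thm:an} and~\ref{thm:crit} therefore give the threshold.

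\begin{cor} \label{cor:sharp}
The conditions \textsc{(Monodromy)} and \textsc{(Extension)} are equivalent for all $\Gamma \in \mathcal G(\nu)$ and all $q \in L_1(\Gamma)$ if and only if $\nu \le \pi/2$.
\end{cor}

This corollary does not describe every individual curve on which the criterion holds. For example, we do not know whether it holds for all star-shaped domains.

\section{Proofs}

We begin with the curve needed for Theorems~\ref{thm:an} and~\ref{thm:arb}. Fix $\de \in (0, \pi/4)$ with $\pi/2 + \de < \nu$. An upper (lower) {\it tent} joining two real points is the broken line of two segments with the slopes $\pm \tan \de$ that joins them in the upper (lower) half-plane. Let $\Gamma_+$ consist of nine tents, alternately lower and upper and starting with a lower one, which successively join the points
$$
-4, \ 6, \ 8, \ 17, \ 10, \ 12, \ 16, \ 9, \ 5, \ 4.
$$
Let $\Gamma_-$ be the image of $\Gamma_+$ under $z \mapsto -z$, and let $\Gamma_0$ be $\Gamma_+$ followed by $\Gamma_-$ (see Figure~\ref{fig}).

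\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.42, yscale=0.32]
\draw[gray] (-18,0) -- (18,0);
\foreach \s in {1,-1} {
\draw[thick, scale=\s] (-4,0) -- (1,-5) -- (7,1) -- (12.5,-4.5) -- (17,0) -- (13.5,3.5) -- (10,0) -- (11,-1) -- (14,2) -- (16,0) -- (12.5,-3.5) -- (7,2) -- (4.5,-0.5) -- (4,0);
}
\node[below left] at (-4,0) {\small $-4$};
\node[below left] at (4,0) {\small $4$};
\node[below right] at (17,0) {\small $17$};
\node at (11,0) {\tiny $\bullet$};
\end{tikzpicture}
\caption{The polygon $\Gamma_0$. The dot is the point $z = 11$.}
\label{fig}
\end{figure}

The bases of the lower tents of $\Gamma_0$ are
\begin{gather*}
[-16,-12] \subset [-17,-10], \quad [-8,-6] \subset [-9,-5], \\
[4,5] \subset [-4,6], \quad [10,12] \subset [9,16] \subset [8,17].
\end{gather*}
Any two of them are disjoint or strictly nested, so the lower tents do not meet. By symmetry, neither do the upper ones. Thus $\Gamma_0$ is a Jordan curve. It crosses the ray $(11, \infty)$ three times, so the interval $(10, 11]$ lies in its interior.

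Let us follow the direction of $\Gamma_0$, turning by less than $\pi$ at each corner. Up to $\pm \de$, its argument on the nine tents of $\Gamma_+$ equals
$$
0, \ 0, \ 0, \ \pi, \ 2\pi, \ 2\pi, \ \pi, \ \pi, \ \pi,
$$
and on $\Gamma_-$ these values are increased by $\pi$. Let $B$ be the apex of the fourth tent of $\Gamma_+$, and put $A := -B$. Between $B$ and $A$ the argument lies in $[\pi - \de, 2\pi + \de]$. Between $A$ and $B$ it lies in $[2\pi - \de, 3\pi + \de]$. Hence, if both arcs are oriented from $A$ to $B$, their directions deviate from the upward vertical by at most $\pi/2 + \de$. Rounding the corners by small convex arcs, we obtain $C^{\infty}$-smooth curves of class $\mathcal G(\nu)$ in any neighborhood of $\Gamma_0$. Note that $\Gamma_0$ is straight near $z = \pm 4$, with the same slope at both points.

\begin{lem} \label{lem:lift}
There exist a simply connected domain $\Omega \subseteq \mathbb C$, a holomorphic function $\rho$ in $\Omega$, and a holomorphic map $w \colon U \to \Omega$ of a neighborhood $U$ of $\Gamma_0$ such that:

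(i) $\rho(w(z)) \, w'(z)^2 = 1$ in $U$;

(ii) $w(z + 8) = w(z)$ near $z = -4$;

(iii) the increments of $\arg w'$ along $\Gamma_+$ and along $\Gamma_-$ both equal $2\pi n$, with the same $n \in \mathbb Z$;

(iv) $w$ continues analytically from $z = 10$ along $[10, 11)$, and $|w'(z)|^2 (11 - z)^{2/3}$ has a finite nonzero limit as $z \to 11$.
\end{lem}

\begin{proof}
Take six copies $\Pi_j$, $\Pi_j^*$, $j = 1, 2, 3$, of the half-plane $\im \zeta \ge 0$. Glue their boundaries by identifying a point $\zeta$ of the first interval with the point $\zeta'$ of the second one:
$$
\begin{array}{llll}
\text{(a)} & [-11, 11] \subset \Pi_1, & [-11, 11] \subset \Pi_1^*, & \zeta + \zeta' = 0; \\
\text{(b)} & [11, 15] \subset \Pi_1, & [-15, -11] \subset \Pi_2, & \zeta + \zeta' = 0; \\
\text{(c)} & (-\infty, -15] \subset \Pi_2, & [15, \infty) \subset \Pi_3, & \zeta + \zeta' = 0; \\
\text{(d)} & (-\infty, 15] \subset \Pi_3, & [15, \infty) \subset \Pi_1, & \zeta + \zeta' = 30; \\
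\text{(e)} & [-11, \infty) \subset \Pi_2, & (-\infty, -11] \subset \Pi_1^*, & \zeta + \zeta' = -22.
\end{array}
$$
Make also the identifications (b)--(e) with the starred and the unstarred copies interchanged. The end points of the intervals give four vertices. One of them is formed by $15 \in \Pi_1$, $-15 \in \Pi_2$, $15 \in \Pi_3$. Another is formed by $11 \in \Pi_1$, $-11 \in \Pi_2$, $-11 \in \Pi_1^*$. The remaining two are symmetric to these. Three half-planes meet at each vertex $\zeta_0$, and we take $(\zeta - \zeta_0)^{2/3}$ as a local coordinate there.

We obtain a Riemann surface on which $d\zeta^2$ is a holomorphic quadratic differential with four simple zeros. The surface deformation retracts onto the union of the boundary lines. This union is a tree: a path through the four vertices with six rays attached. By the uniformization theorem, we may identify the surface with a simply connected domain $\Omega$ of the $w$-plane. Then $d\zeta^2 = \rho(w) \, dw^2$ with $\rho$ holomorphic. Interchanging $\Pi_j$ and $\Pi_j^*$ defines a holomorphic involution $\iota$ of $\Omega$, which permutes the zeros of $\rho$.

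Map the tents of $\Gamma_+$ to the surface as follows.
$$
\begin{array}{c|c|c|c|c}
\text{tent} & \text{half-plane} & \zeta & \text{values of $\zeta$ at the ends} & \text{exit through} \\ \hline
-4 \to 6 & \Pi_1^* & -z - 4 & 0 \to -10 & \text{(a)} \\
6 \to 8 & \Pi_1 & z + 4 & 10 \to 12 & \text{(b)} \\
8 \to 17 & \Pi_2 & -z - 4 & -12 \to -21 & \text{(c)} \\
17 \to 10 & \Pi_3 & z + 4 & 21 \to 14 & \text{(d)} \\
10 \to 12 & \Pi_1 & 26 - z & 16 \to 14 & \text{(b)} \\
12 \to 16 & \Pi_2 & z - 26 & -14 \to -10 & \text{(e)} \\
16 \to 9 & \Pi_1^* & 4 - z & -12 \to -5 & \text{(a)} \\
9 \to 5 & \Pi_1 & z - 4 & 5 \to 1 & \text{(a)} \\
5 \to 4 & \Pi_1^* & 4 - z & -1 \to 0 & \text{(a)}
\end{array}
$$
Each formula for $\zeta$ is obtained from the preceding one by the indicated identification, and the path avoids the vertices. So the table defines a holomorphic map $w(z)$ near $\Gamma_+$. It satisfies (i), because $d\zeta^2 = dz^2$.

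The first and the last rows give (ii). Together with (a), they also give $w(z) = \iota(w(-z))$ near $z = \pm 4$. We use this formula to define $w$ near $\Gamma_-$, and obtain a single-valued map in a neighborhood of $\Gamma_0$.

By (ii), $w(\Gamma_+)$ is a closed loop, and the increment of $\arg w'$ along $\Gamma_+$ is a multiple of $2\pi$. By (i) and the argument principle, this increment equals $-\pi$ times the sum of the winding numbers of the loop about the zeros of $\rho$. That sum is the same for the loop $w(\Gamma_-) = \iota(w(\Gamma_+))$, which proves (iii).

Finally, the formula $\zeta = z + 4$ in $\Pi_3$ continues $w$ along $[10, 11)$, and $z = 11$ corresponds to a vertex. Near that point, $w$ is a univalent function of $(11 - z)^{2/3}$. This implies (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:an}]
For $\mu \in \{ 0, 1 \}$, define the following holomorphic function in $U$:
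$$
q^{[\mu]} := \mu \, (w')^2 - \frac{w'''}{2 w'} + \frac{3}{4} \left( \frac{w''}{w'} \right)^2.
$$
All solutions of the equation
$$
-\frac{d^2 u}{d w^2} + \mu u = \la \rho(w) u
$$
are single-valued in the simply connected domain $\Omega$. By Lemma~\ref{lem:lift}(i), the Liouville transformation
\begin{equation} \label{Liouv}
    y(z) = w'(z)^{-1/2} \, u(w(z))
\end{equation}
maps them onto all solutions of $-y'' + q^{[\mu]} y = \la y$. By (iii), a circuit of $\Gamma_0$ multiplies $(w')^{-1/2}$ by $(-1)^{2n} = 1$. Hence both potentials are monodromy-free on every Jordan curve homotopic to $\Gamma_0$ in $U$.

Round the corners of $\Gamma_0$, and approximate a regular parametrization of the resulting curve in the $C^1$-norm by a trigonometric polynomial. This gives an analytic Jordan curve $\Gamma \in \mathcal G(\nu)$ homotopic to $\Gamma_0$ in $U$. Its interior $D$ contains an interval $(x_0, 11]$, where $x_0 \in \Gamma$ is close to $10$.

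Suppose that both $q^{[0]}$ and $q^{[1]}$ are boundary functions of meromorphic functions in $D$. By the Luzin-Privalov uniqueness theorem, the difference of these meromorphic functions equals $(w')^2$ near $\Gamma$. It therefore equals the continuation of $(w')^2$ along $(x_0, 11)$. By (iv), it cannot be meromorphic at $z = 11$. So at least one of the two potentials has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arb}]
Let $\Gamma \subset U$ be the polygon $\Gamma_0$ with rounded corners. Take a short segment $\sigma_1 = [z_1, z_2] \subset \Gamma$ centered at $-4$ and oriented as $\Gamma$. Then $\Gamma$ consists of four successive parts: the segment $\sigma_1$, an arc from $z_2$ to $z_2 + 8$, the segment $\sigma_1 + 8$ traversed backwards, and an arc from $z_1 + 8$ to $z_1$.

Put $q := q^{[0]}$ on the two arcs. By~\eqref{Liouv} and Lemma~\ref{lem:lift}(ii),(iii), each of them has the transfer matrix $(-1)^n I$ for all $\la$. Choose $q \in L_1(\sigma_1)$ arbitrarily, and put $q(z + 8) := q(z)$ for $z \in \sigma_1$. If $X(\la)$ is the transfer matrix of $\sigma_1$, then that of the whole curve equals
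$$
(-1)^n X(\la)^{-1} (-1)^n X(\la) = I.
$$
It remains to take a smaller segment $\sigma$ inside $\sigma_1$ and to extend $q_0$ to $\sigma_1$. If $q_0$ is smooth, we choose a smooth extension that equals $q^{[0]}$ near $z_1$ and $z_2$. Then $q \in C^{\infty}(\Gamma)$, since $q^{[0]}(z + 8) = q^{[0]}(z)$ on $\sigma_1$.
\end{proof}

We turn to Theorem~\ref{thm:crit}. Assume \textsc{(Graph)} and \textsc{(Monodromy)}, and denote
$$
a(t) := f_1(t) + it, \quad b(t) := f_2(t) + it, \quad d(t) := b(t) - a(t) \ge 0, \quad A := a(0), \quad B := a(1).
$$
Let $y_0$ be a solution of~\eqref{eqv} for some $\la = \la_0$ that has no zeros on $\Gamma$. Our main task is to continue $y_0$ into $D$. Replacing $q$ by $q - \la_0$, we may assume that $\la_0 = 0$. Put $p := y_0'/y_0$, so that $q = p' + p^2$. For $\la = k^2 \ne 0$, the substitution
\begin{equation} \label{subst}
u = \frac{1}{2} \left( y + \frac{y' - p y}{ik}, \ y - \frac{y' - p y}{ik} \right)^T
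\end{equation}
transforms~\eqref{eqv} into the system
\begin{equation} \label{sys}
    u' = \begin{pmatrix} ik & p \\ p & -ik \end{pmatrix} u.
\end{equation}
Its fundamental matrix $Y(z, k)$ with $Y(A, k) = I$ is single-valued on $\Gamma$ and is entire of exponential type in $k$. Define
$$
P(t, k) := Y(b(t), k) \, Y(a(t), k)^{-1}.
$$
The form of~\eqref{sys} implies
\begin{equation} \label{sym}
\det P = 1, \quad P_{11}(t, k) = P_{22}(t, -k), \quad P_{12}(t, k) = P_{21}(t, -k).
\end{equation}
By Lemma~\ref{lem:P} of the Appendix,
\begin{equation} \label{estP}
\left\| e^{ikd(t)} P(t, k) - \diag \bigl( e^{2ikd(t)}, 1 \bigr) \right\| \le \frac{C}{1 + |k|}, \quad \im k \ge 0, \quad t \in [0,1].
\end{equation}

Choose $\kappa > 0$ so that $|e^{ikd} P_{22} - 1| \le 1/2$ for $\im k \ge \kappa$ and all $t$. In this half-plane, $r := P_{12}/P_{22} = O(|k|^{-1})$ uniformly in $t$. By the Paley-Wiener theorem,
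$$
r(t, k) = \int_0^{\infty} R(t, s) e^{2iks} \, ds, \qquad e^{-2\kappa s} R(t, s) \in L_2(0, \infty).
$$
We put $R(t, s) := 0$ for $s < 0$ and $\ell := \max d(t)$. Plancherel's theorem and dominated convergence show that $R(t, \cdot) \in L_2(0, \ell)$ depends continuously on $t$.

For $z = x + it \in \overline D$, let
$$
\al := b(t) - z \in [0, d(t)], \quad F(s) := R(t, \al - s), \quad (H f)(s) := \int_0^{\ell} F(s + v) f(v) \, dv.
$$
The function $F \in L_2(0, \ell)$ depends continuously on $z$, and so does the operator $H$ in the Hilbert-Schmidt norm.

We use the following properties of the regularized determinant (see \cite[Chapter~9]{Sim05}). The function $\det_2(I + H)$ is analytic on the Hilbert-Schmidt class and vanishes exactly when $I + H$ is not invertible. Its logarithmic differential is $\tr [((I + H)^{-1} - I) \, dH]$. The operator $\det_2(I + H) (I + H)^{-1}$ is bounded on bounded subsets of this class.

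Define
\begin{equation} \label{deftau}
\tau(z) := \exp \left( \frac{1}{2} \int_0^{\ell} F(s) \, ds \right) {\det}_2 (I + H).
\end{equation}
At the points where $\tau(z) \ne 0$, define also
\begin{equation} \label{defeta}
K := -(I + H)^{-1} F, \qquad \eta(z) := y_0(b(t)) \left( 1 + \int_0^{\ell} K(s) \, ds \right).
\end{equation}
The function $\tau$ is continuous on $\overline D$, and $\eta$ is continuous on $\{ z \in \overline D \colon \tau(z) \ne 0 \}$. On the right arc we have $F = 0$, so $\tau = 1$ and $\eta = y_0$ there.

\begin{lem} \label{lem:left}
If $\tau(a(t)) \ne 0$, then $\eta(a(t)) = y_0(a(t))$.
\end{lem}

\begin{proof}
Fix $t$ and put $G(k) := e^{ikd} (P_{22} - P_{21})$. By~\eqref{sym}, \eqref{estP} and the Paley-Wiener theorem,
$$
G(k) = 1 + \int_0^d K_0(s) e^{2iks} \, ds, \quad K_0 \in L_2(0, d).
$$
The same two relations yield
$$
G(-k) + e^{-2ikd} r(k) G(k) = \frac{1}{e^{ikd} P_{22}} = 1 + O(|k|^{-1}), \quad \im k \ge \kappa.
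$$
So the left-hand side minus $1$ belongs to the Hardy class $H^2$ of the half-plane $\im k > \kappa$. In its Fourier representation, the coefficient of $e^{-2iks}$ must therefore vanish for $s > 0$:
$$
K_0(s) + R(t, d - s) + \int_0^d R(t, d - s - v) K_0(v) \, dv = 0, \quad 0 < s < d.
$$
Thus $K_0 = K$ at $z = a(t)$, and $\eta(a(t)) = y_0(b(t)) G(0)$. For $k = 0$, the vector $(y_0, y_0)^T$ solves~\eqref{sys}, and $P_{12} = P_{21}$. Hence $y_0(a(t)) = (P_{22} - P_{12})(t, 0) \, y_0(b(t)) = G(0) y_0(b(t))$.
\end{proof}

\begin{lem} \label{lem:hol}
There is a continuous function $\Theta$ on $\overline D$ such that $\eta$ and $e^{-\Theta} \tau$ are holomorphic on the open set $D_0 := \{ z \in D \colon \tau(z) \ne 0 \}$.
\end{lem}

\begin{proof}
\textsf{Step 1.} Put $\beta(t) := b'(t) p(b(t)) \in L_1(0,1)$. By~\eqref{sys},
\begin{align*}
\partial_t P_{12} & = ik (a' + b') P_{12} + \beta P_{22} - a' p(a) P_{11}, \\
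\partial_t P_{22} & = ik (a' - b') P_{22} + \beta P_{12} - a' p(a) P_{21}.
\end{align*}
Consequently,
\begin{equation} \label{ricc}
\partial_t r = 2ik b' r + \beta (1 - r^2) - a' p(a) P_{22}^{-2}.
\end{equation}

Take $\vp \in C_0^{\infty}(0,1)$ with $\vp \ge 0$ and $\int \vp = 1$. Denote $\vp_{\eps}(s) := \eps^{-1} \vp(s/\eps)$, $\hat \vp(k) := \int \vp(s) e^{2iks} \, ds$, and
$$
R_{\eps}(t, s) := (\vp_{\eps} * R)(t, s) = \frac{1}{\pi} \int_{\im k = \kappa} \hat \vp(\eps k) \, r(t, k) e^{-2iks} \, dk,
$$
where $*$ is the convolution in $s$. The function $R_{\eps}$ is smooth in $s$ and absolutely continuous in $t$. Since $e^{-2ikd} P_{22}^{-2}$ is bounded for $\im k \ge \kappa$, the inverse Fourier transform of $\hat \vp(\eps k) P_{22}^{-2}$ vanishes for $s \le d(t)$. So~\eqref{ricc} gives, for a.e. $t$,
\begin{equation} \label{evolR}
\partial_t R_{\eps} + b' \partial_s R_{\eps} = \beta \, (\vp_{\eps} - \vp_{\eps} * R * R), \quad s \le d(t).
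\end{equation}

The subscript $\eps$ will mark the objects constructed from $R_{\eps}$ instead of $R$. Fix a closed rectangle $\Delta \subset D_0$ with sides parallel to the axes. As $\eps \to 0$, we have $F_{\eps} \to F$ in $L_2$ uniformly on $\Delta$. Hence, for small $\eps$, the operators $(I + H_{\eps})^{-1}$ exist and are uniformly bounded, and $\tau_{\eps} \to \tau$, $\eta_{\eps} \to \eta$ uniformly on $\Delta$. We also assume that $\eps < \min_{\Delta} \al$.

Put $\cD := \partial_t - i \partial_x$. Then $\cD z = 0$ and $\cD \al = b'$. Green's formula
\begin{equation} \label{green}
\int_{\partial \Delta} g \, dz = -\iint_{\Delta} \cD g \, dx \, dt
\end{equation}
holds for the functions $g$ used below, since they are absolutely continuous in each variable and their derivatives are bounded by $C_{\eps} (|a'(t)| + |b'(t)|)$.

At a fixed point $z \in \Delta$, the functions $F_{\eps}$, $\cD F_{\eps}$ and $K_{\eps}$ vanish for $s > \al$, so we can work in $L_2(0, \al)$. In this space, define
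$$
(J f)(s) := f(\al - s), \quad V f := R * f, \quad \Phi f := \vp_{\eps} * f, \quad \langle f, g \rangle := \int_0^{\al} f g \, ds.
$$
Then $J^2 = I$, $F = JR$ and $H = JV$. The operators $J$, $H$, $H_{\eps}$ are symmetric with respect to the bilinear form $\langle \cdot, \cdot \rangle$. Moreover, $\| \Phi \| \le 1$ and $\Phi \to I$ strongly. Equation~\eqref{evolR} becomes
\begin{equation} \label{DFH}
\cD F_{\eps} = \beta J (\vp_{\eps} - \Phi V R), \qquad \cD H_{\eps} = \beta J \Phi (I - V^2).
\end{equation}

\textsf{Step 2.} Put $f_{\eps} := (I + H_{\eps})^{-1} 1$ and $f := (I + H)^{-1} 1$. Differentiating the equation $(I + H_{\eps}) K_{\eps} = -F_{\eps}$ and using~\eqref{DFH}, we get
\begin{equation} \label{DK}
\cD \int_0^{\ell} K_{\eps} \, ds = -\beta \left\langle f_{\eps}, \, J \vp_{\eps} + J \Phi (K_{\eps} - V^2 K_{\eps} - V R) \right\rangle.
\end{equation}
We have $|f_{\eps}(s) - 1| \le \| R(t, \cdot) \|_{L_2(0, \al - s)} \| f_{\eps} \|$, so $\langle f_{\eps}, J \vp_{\eps} \rangle \to 1$. The equation for $K$ can be written as $VK + R = -JK$. Therefore the factor multiplying $-\beta$ in~\eqref{DK} is uniformly bounded on $\Delta$ and tends to
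$$
1 + \langle f, JK - H (VK + R) \rangle = 1 + \langle f, (I + H) J K \rangle = 1 + \int_0^{\ell} K \, ds.
$$
Since $\cD [y_0(b(t))] = \beta y_0(b(t))$, it follows that $\cD \eta_{\eps} \to 0$ a.e. and $|\cD \eta_{\eps}| \le C |\beta|$. By~\eqref{green}, $\int_{\partial \Delta} \eta \, dz = 0$. Morera's theorem shows that $\eta$ is holomorphic in $D_0$.

\textsf{Step 3.} Using~\eqref{deftau}, \eqref{DFH} and the identity $(I + H_{\eps})^{-1} - I = -H_{\eps} + (I + H_{\eps})^{-1} H_{\eps}^2$, we obtain
$$
\frac{\cD \tau_{\eps}}{\tau_{\eps}} = \beta \bigl( S_1 + S_2 + S_3 - \tr [H_{\eps} J \Phi] \bigr),
$$
where
\begin{gather*}
S_1 := \frac{1}{2} \int_0^{\al} (\vp_{\eps} - \vp_{\eps} * R * R) \, ds, \qquad S_2 := \tr [H_{\eps} J \Phi V^2], \\
S_3 := \tr [(I + H_{\eps})^{-1} H_{\eps}^2 J \Phi (I - V^2)].
\end{gather*}
The products in $S_2$ and $S_3$ contain at least two Hilbert-Schmidt factors. So all $S_j$ are uniformly bounded on $\Delta$, and we may pass to the limit in them. Note that $J V^2 = H J H$ and
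$$
\tr [H^2 J] = \tr [H V] = \int_0^{\al} \!\! \int_0^{\al} R(t, \al - s - v) R(t, v - s) \, dv \, ds = \frac{1}{2} \int_0^{\al} R * R \, ds.
$$
By cyclicity of the trace,
\begin{gather*}
S_1 \to \tfrac{1}{2} - \tr [H^2 J], \qquad S_2 \to \tr [H^3 J], \\
S_3 \to \tr [(I + H)^{-1} (H^2 - H^4) J] = \tr [H^2 J] - \tr [H^3 J].
\end{gather*}
Thus $S_1 + S_2 + S_3 \to 1/2$. The remaining trace equals
$$
\tr [H_{\eps} J \Phi] = \int_0^{\al} (\al - s) R_{\eps}(t, s) \vp_{\eps}(s) \, ds = \al \, c_{\eps}(t) + O(\sqrt{\eps}),
$$
where
$$
c_{\eps}(t) := \int_0^{\infty} R_{\eps}(t, s) \vp_{\eps}(s) \, ds = \frac{1}{\pi} \int_{\im k = \kappa} \hat \vp(\eps k) \hat \vp(-\eps k) \, r(t, k) \, dk.
$$
Move the line of integration to $\im k = 1/\eps$. The estimate $r = O(|k|^{-1})$ then shows that $c_{\eps}(t)$ is bounded uniformly in $t$ and small $\eps$. Choose a sequence $\eps \to 0$, independent of $\Delta$, along which $c_{\eps}$ converges weak-$*$ in $L_{\infty}(0,1)$. Along this sequence, the functions
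$$
\Theta_{\eps}(z) := \int_0^t \beta(v) \left( \tfrac{1}{2} - (b(v) - z) c_{\eps}(v) \right) dv, \quad z = x + it,
$$
converge pointwise and boundedly to a continuous function $\Theta$. We have $\cD \Theta_{\eps} = \beta (\frac{1}{2} - \al c_{\eps})$. Hence $\cD (e^{-\Theta_{\eps}} \tau_{\eps})$ tends to zero a.e. on $\Delta$ and is dominated by $C |\beta|$. Formula~\eqref{green} and Morera's theorem complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Assume \textsc{(Monodromy)}, and let $y_0$ be as above. By Rad\'o's theorem, a continuous function that is holomorphic outside its zero set is holomorphic everywhere. So Lemma~\ref{lem:hol} implies that $e^{-\Theta} \tau$ is holomorphic in $D$. It is not identically zero, because $\tau = 1$ on the right arc. The function $e^{-\Theta} \tau \eta$ is bounded, so the zeros of $\tau$ are removable singularities for it. Consequently, $\eta$ is meromorphic in $D$. It takes the boundary values $y_0$ continuously on the closed right arc. By Lemma~\ref{lem:left}, it does so also on the left arc near $A$.

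Apply the same argument after rotating the plane by $\pi$. We get a meromorphic function $\tilde \eta$ in $D$ that takes the boundary values $y_0$ continuously on the closed left arc. The difference $\eta - \tilde \eta$ vanishes on a boundary arc near $A$, so $\eta \equiv \tilde \eta$. Thus $y_0$ has a meromorphic continuation to $D$ that is continuous up to the whole of $\Gamma$. In particular, the continuation has finitely many zeros and poles.

For each $\la$, the ratio of two independent solutions maps $\Gamma$ onto a rectifiable curve in the Riemann sphere. This curve omits at least two points. So there are two independent solutions without zeros on $\Gamma$, and the preceding conclusion applies to both.

Let $y$ be such a solution, continued into $D$. Choose a polynomial $h$ without zeros on $\Gamma$ such that $g := h y$ is holomorphic in $D$. Then $\int_{\Gamma} z^j g \, dz = 0$ for all $j \ge 0$. Integration by parts gives the same equalities for the derivatives $g'$ and $g''$ along $\Gamma$. By Smirnov's theorem \cite[Theorem~10.4]{Dur70}, a summable function with these vanishing moments is the nontangential boundary function of its Cauchy integral, and the latter belongs to $E_1(D)$. Another integration by parts shows that the Cauchy integrals of $g'$ and $g''$ are the complex derivatives of $g$ in $D$.

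It follows that $Q := \la + y''/y$ has finitely many poles and has the nontangential limits $q$ a.e. Near $\Gamma$, it is a linear combination of $g$, $g'$, $g''$ with bounded coefficients. Therefore $Q$ minus its principal parts belongs to $E_1(D)$. By the Luzin-Privalov theorem, $Q$ depends neither on $y$ nor on $\la$. Hence all solutions of $-y'' + Q y = \la y$ are meromorphic in $D$ for every $\la$, and each pole of $Q$ has the form~\eqref{DG}. This proves \textsc{(Extension)}.

Conversely, assume \textsc{(Extension)}, and let $\phi$ map the unit disc conformally onto $D$. By~\eqref{DG}, the potential $Q$ is monodromy-free on the curves $\phi(\{ |\zeta| = \varrho \})$ for $\varrho$ close to $1$. Write the equation as a first-order system for $(y, y')$ in the variable $\arg \zeta$. Functions of class $H^1$ converge in the mean to their boundary values, and $\phi' \in H^1$. So the coefficients of this system converge in $L_1(0, 2\pi)$, as $\varrho \to 1$, to those of the system on $\Gamma$. The transfer matrices converge as well, which gives \textsc{(Monodromy)}.
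\end{proof}

\section{Inverse spectral problem on an arc}

Consider equation~\eqref{eqv} on a simple rectifiable arc $\gamma$ going from $0$ to $\pi$, and denote its transfer matrix by $T(\la)$. This matrix determines the Weyl function and the spectra for all two-point boundary conditions.

\begin{ip} \label{ip:arc}
Given the arc $\gamma$ and the matrix $T(\la)$ for all $\la \in \mathbb C$, find $q \in L_1(\gamma)$.
\end{ip}

For $\gamma = [0, \pi]$, the solution is unique by the theorems of Borg and Marchenko (see \cite{Mar86}). Golubkov \cite{Gol18, Gol21} obtained uniqueness theorems on curves for piecewise entire potentials. If a curve has a loop, uniqueness fails for an obvious reason: an entire potential on the loop does not affect $T(\la)$. We show that it can fail on a smooth arc without loops.

\begin{thm} \label{thm:inv}
There exist a simple $C^{\infty}$-smooth arc $\gamma$ from $0$ to $\pi$ and a closed segment $\sigma_0 \subset \gamma$ such that every $q_0 \in L_1(\sigma_0)$ extends to a potential $q \in L_1(\gamma)$ with
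\begin{equation} \label{free}
T(k^2) = \begin{pmatrix} \cos k\pi & k^{-1} \sin k\pi \\ -k \sin k\pi & \cos k\pi \end{pmatrix}, \quad k \in \mathbb C.
\end{equation}
If $q_0$ is of class $C^{\infty}$, then $q$ can be chosen of class $C^{\infty}$.
\end{thm}

\begin{proof}
Take $\Gamma$ and $\sigma$ from Theorem~\ref{thm:arb}, and choose disjoint closed segments $\sigma_0, \sigma' \subset \sigma$. Let $\gamma$ be the closure of $\Gamma \setminus \sigma'$. After an affine change of variable, we may assume that $\sigma' = [0, \pi]$. Extend $q_0$ to $\sigma$, smoothly if $q_0$ is smooth, so that it vanishes on $\sigma'$. Then extend it to a monodromy-free potential on $\Gamma$. The transfer matrices from $0$ to $\pi$ along $\gamma$ and along $\sigma'$ coincide, and the latter equals~\eqref{free}.
\end{proof}

The matrix~\eqref{free} is also the transfer matrix of the zero potential on $\gamma$. Thus Inverse Problem~\ref{ip:arc} has an infinite-dimensional family of solutions on this arc. All of them have the Neumann spectrum $\{ j^2 \}_{j = 0}^{\infty}$ and the Dirichlet spectrum $\{ j^2 \}_{j = 1}^{\infty}$.

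Theorem~\ref{thm:crit} gives a complementary statement. Suppose that two arcs from $0$ to $\pi$ bound a domain satisfying \textsc{(Graph)}. Then summable potentials on them have the same transfer matrix if and only if together they satisfy \textsc{(Extension)}.

\section*{Appendix. Estimate of the transfer matrix}

\setcounter{section}{5}
\setcounter{equation}{0}
\setcounter{thm}{0}

We keep the notation introduced before~\eqref{estP}. For a function $f$ of exponential type in a sector, denote its indicator by $h_f(\theta) := \limsup_{\varrho \to \infty} \varrho^{-1} \log |f(\varrho e^{i\theta})|$. We need three classical facts (see \cite[Chapters~5--7]{Boas54}).

\smallskip

(F1) If the sector contains the rays $\arg k = 0, \pm \theta$ with $0 < \theta < \pi/2$, then $h_f(\theta) + h_f(-\theta) \ge 2 h_f(0) \cos \theta$.

\smallskip

(F2) (Ahlfors-Heins) If $f \not\equiv 0$ is entire of exponential type and bounded on $\mathbb R$, then $\varrho^{-1} \log |f(\varrho e^{i\theta})| \to h_f(\pi/2) \sin \theta$ for a.e. $\theta \in (0, \pi)$.

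\smallskip

(F3) (Phragm\'en-Lindel\"of) If, in addition, $h_f(\pi/2) \le 0$, then $|f(k)| \le \sup_{\mathbb R} |f|$ for $\im k \ge 0$.

\begin{lem} \label{lem:P}
The conditions \textsc{(Graph)} and \textsc{(Monodromy)} imply the estimate~\eqref{estP}.
\end{lem}

\begin{proof}
\textsf{Step 1.} Let $k = |k| e^{i\theta}$ with $|k| \ge 1$ and $|\theta| \le \pi/4$. Put
$$
\omega(\theta) := \sum_{j = 1}^{2} \int_0^1 \max \{ 0, \, -\cos \theta - f_j'(t) \sin \theta \} \, dt.
$$
The integrand does not exceed $|f_j' \sin \theta|$ and vanishes unless $|f_j'| > \cot |\theta|$. Hence $\omega(0) = 0$ and $\omega(\theta) = o(\theta)$ as $\theta \to 0$.

On each of the two arcs, consider the Volterra equations
$$
m(z) = 1 + \int_A^z \frac{e^{2ik(z - s)} - 1}{2ik} \, q(s) m(s) \, ds, \qquad
n(z) = 1 + \int_z^B \frac{e^{2ik(s - z)} - 1}{2ik} \, q(s) n(s) \, ds.
$$
The functions $e^{-ikz} m(z)$ and $e^{ikz} n(z)$ solve~\eqref{eqv} for $\la = k^2$. The first has the same Cauchy data at $A$ for both arcs, and the second has the same Cauchy data at $B$. By \textsc{(Monodromy)}, both are therefore solutions on the whole closed curve.

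If $s$ lies below $z$ on the $j$-th arc, then
$$
|e^{2ik(z - s)}| \le \exp \left( 2 |k| \int_{\im s}^{\im z} \max \{ 0, \, -\cos \theta - f_j'(t) \sin \theta \} \, dt \right).
$$
Gronwall's inequality with this weight shows that $m$, $m'$, $n$, $n'$ are $O(e^{2 \omega(\theta) |k|})$ uniformly on $\Gamma$. For $\theta = 0$, it also gives $m, n = 1 + O(k^{-1})$.

Applying~\eqref{subst} to $e^{ikz} n$ and $e^{-ikz} m$, we obtain a matrix solution $N(z, k) \diag (e^{ikz}, e^{-ikz})$ of~\eqref{sys} on $\Gamma$. It is holomorphic in $k$, and uniformly in $z$ we have
\begin{equation} \label{estN}
\| N(z, k) \| \le C e^{2 \omega(\theta) |k|}, \qquad N(z, k) = I + O(k^{-1}) \quad \text{as } k \to +\infty.
\end{equation}
The determinant $W(k) := \det N(z, k)$ does not depend on $z$, and
\begin{equation} \label{WP}
W(k) P(t, k) = N(b(t), k) \, \diag (e^{ikd}, e^{-ikd}) \, \operatorname{adj} N(a(t), k),
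\end{equation}
where $\operatorname{adj}$ denotes the adjugate matrix. These relations give~\eqref{estP} for large positive $k$. By~\eqref{sym}, the estimate holds for large negative $k$ too. Since $P$ is continuous, it holds for all real $k$, uniformly in $t$.

\textsf{Step 2.} Fix $t$, and let $f \not\equiv 0$ be an entry of $P(t, \cdot)$. By Step~1, $f$ is bounded on $\mathbb R$. It follows from~\eqref{estN} that $h_W(0) = 0$ and $h_W(\theta) \le 4 \omega(\theta)$. So (F1) yields $h_W(\theta) \ge -4 \omega(-\theta)$. By (F2), \eqref{estN} and~\eqref{WP}, for a.e. small $\theta > 0$,
$$
h_f(\pi/2) \sin \theta - 4 \omega(-\theta) \le h_{Wf}(\theta) \le d \sin \theta + 4 \omega(\theta).
$$
Dividing by $\sin \theta$ and letting $\theta \to 0$, we get $h_f(\pi/2) \le d$.

Thus each entry of the matrix
$$
(k + i) \left( e^{ikd} P(t, k) - \diag (e^{2ikd}, 1) \right)
$$
is entire of exponential type and has a nonpositive indicator at $\pi/2$. By Step~1, it is bounded on $\mathbb R$ uniformly in $t$. Now (F3) gives~\eqref{estP}.
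\end{proof}

\end{document}
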